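\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Notation}
\newtheorem{stepA}{Step}
\newtheorem{stepB}{Step}
\newtheorem{stepC}{Step}

\newcommand{\bM}{\boldsymbol{\rm M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\title[Non-vanishing for polarized generalized lc pairs]{A short proof of non-vanishing for polarized generalized log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

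\begin{document}

\begin{abstract}
We give a short proof of Hashizume's non-vanishing theorem for polarized generalized lc pairs which does not use the minimal model program.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is algebraically closed of characteristic zero.

A pseudo-effective generalized log canonical divisor need not be effective up to $\R$-linear equivalence, as a non-torsion divisor of degree zero on an elliptic curve shows. Hashizume proved that this cannot happen once an ample divisor is added.

\begin{thm}[{\cite[Theorem 1.1]{has}}]\label{thm--has}
Let $(X,B,\bM)$ be a projective generalized lc pair whose nef part is a finite $\R_{>0}$-linear combination of b-nef $\Q$-b-Cartier $\Q$-b-divisors. Let $A$ be an ample $\R$-divisor for which $K_X+B+A+\bM_X$ is pseudo-effective.
\begin{enumerate}[(1)]
\item $K_X+B+A+\bM_X$ is $\R$-linearly equivalent to an effective $\R$-divisor.
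\item If $\bM_X$ is $\R$-Cartier, the same is true of $K_X+B+A+\alpha\bM_X$ for every real number $\alpha\geq1$.
\end{enumerate}
\end{thm}

For klt pairs this is due to Birkar--Cascini--Hacon--McKernan \cite{bchm}, and there are proofs without the MMP by P\u{a}un \cite{paun} and Cascini--Lazi\'c \cite{cl}. The case of lc pairs is due to Hashizume--Hu \cite{hh}. The proof of Theorem \ref{thm--has} in \cite{has} is an induction on the dimension for a stronger abundance statement. It uses \cite{bchm}, dlt models and the MMP for generalized pairs, the two ACC theorems of \cite{bz}, weak semistable reduction, adjunction, and the generalized canonical bundle formula. Tsakanikas--Xie \cite[Theorem F]{tx} later obtained good minimal models in this setting, by further developments of the MMP for generalized pairs.

The proof given here uses none of these tools. Besides standard facts, such as resolution, flattening and the basic properties of the Nakayama--Zariski decomposition, it has three inputs: Nadel vanishing, weak positivity of relative log canonical divisors, and Lehmann's theorem on divisors that are numerically trivial on a general fiber. It treats (1) and (2) at once, and it needs no assumption on the nef part.

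\begin{thm}\label{thm--main}
Let $(X,B,\bM)$ be a projective generalized lc pair, and let $A$ be an ample $\R$-divisor for which $K_X+B+A+\bM_X$ is pseudo-effective. Then, for every pseudo-effective $\R$-Cartier divisor $Q$ on $X$, the divisor
$$L=K_X+B+A+\bM_X+Q$$
is $\R$-linearly equivalent to an effective $\R$-divisor.
\end{thm}

We explain the idea when $Q=0$. Any pseudo-effective divisor $L$ comes, up to a fixed part, from a divisor $D$ on the base of a rational fibration $X\dashrightarrow T$. If $T$ is as small as possible, then $D$ is non-trivial on curves through a very general point, and $K_T+H+mD$ is pseudo-effective for every ample $H$ and $m\gg0$. The main observation is that the first property forces $X\dashrightarrow T$ to be a morphism at the generic point of each lc center that matters. Hence we can split off from $A$ an ample divisor $\epsilon H$ of $T$ while keeping the general fiber lc. Weak positivity then says that $L$ dominates $K_T+\epsilon H$, and the second property shows that $D$ is big. We never perform adjunction to an lc center or lift sections from one. The argument does not give the log abundance along an MMP proved in \cite[Theorem 1.3]{has}, nor the minimal models of \cite{tx}.

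The fibration is a variant of the reduction maps of Tsuji, Bauer et al., Eckl and Lehmann (see \cite{eight} and \cite{leh-red}). Ambro \cite{ambro} and Gongyo--Lehmann \cite{gl} applied such maps to klt pairs. Our construction uses the differentiation technique of Ein--K\"uchle--Lazarsfeld \cite{ekl}, in the spirit of Hwang--Keum \cite{hk} and Ambro--Ito \cite{ai}. The assertion on $K_T+H+mD$ has relatives for nef divisors in \cite[Section 5]{lp} and for currents in \cite[Theorem 2.4]{cao-paun}. Moving jets and Wronskians also appear in the account \cite{cao-paun} of the recent work on canonical non-vanishing. We use no result of that work.

Section \ref{sec2} states the results we quote. Section \ref{sec3} constructs the fibration for an arbitrary pseudo-effective divisor. Generalized pairs enter the argument only in Section \ref{sec4}, where both theorems are proved.

\section{Preliminaries}\label{sec2}

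\begin{note}
In Sections \ref{sec2} and \ref{sec3}, varieties are projective over $\CC$. A \emph{fibration} is a surjective morphism of smooth varieties with connected fibers. We write an $\R$-divisor as $G=G^+-G^-$, where $G^{\pm}\geq0$ have no common component. We freely use that an $\R$-Cartier divisor is pseudo-effective if and only if its pullback by a surjective morphism is.
\end{note}

\subsection{Generalized pairs}
A generalized pair $(X,B,\bM)$ is given by a normal variety $X$, an $\R$-divisor $B\geq0$, and a nef $\R$-Cartier divisor on a birational model of $X$. The latter determines by pullback and pushforward a divisor $\bM_Y$ on every model $Y$, and $K_X+B+\bM_X$ is required to be $\R$-Cartier. On a sufficiently high resolution $f\colon Y\to X$, the divisor $\bM_Y$ is nef and
$$K_Y+B_Y+\bM_Y=f^*(K_X+B+\bM_X),$$
where $B_Y$ has snc support and $B_Y^-$ is $f$-exceptional. The pair is \emph{generalized lc} if the coefficients of $B_Y$ are at most one.

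\subsection{Nakayama--Zariski decomposition}
For a pseudo-effective $\R$-divisor $G$ on a smooth variety, we write $G=P_\sigma(G)+N_\sigma(G)$ as in \cite[III, \S1]{nakayama}.

\begin{lem}[{\cite[III, \S1 and Theorem 5.16]{nakayama}, \cite[Lemma 2.16]{gl}}]\label{lem--sigma}\leavevmode
\begin{enumerate}[(1)]
\item $N_\sigma(G)$ is effective and depends only on the numerical class of $G$. It is homogeneous and subadditive, and it vanishes if $G$ is nef. If $0\leq E\leq N_\sigma(G)$, then $N_\sigma(G-E)=N_\sigma(G)-E$. The class of $P_\sigma(G)$ lies in the closed cone spanned by linear systems without fixed components.
\item If $p$ is a surjective morphism of smooth varieties, then $N_\sigma(p^*G)-p^*N_\sigma(G)$ is effective, and its image has codimension at least two.
\item If $f\colon Y\to X$ is a resolution of a normal variety, $L$ is a pseudo-effective $\R$-Cartier divisor on $X$, and $E\geq0$ is $f$-exceptional, then $P_\sigma(f^*L+E)=P_\sigma(f^*L)$.
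\end{enumerate}
\end{lem}

We record two consequences. By (1) and (2),
\begin{equation}\label{eq--pull}
P_\sigma(p^*G)=P_\sigma(p^*P_\sigma(G)).
\end{equation}
If $N$ is nef and $G-N$ is pseudo-effective, then $N_\sigma(G)\leq N_\sigma(G-N)$, so
\begin{equation}\label{eq--nef}
P_\sigma(G)-N\ \text{ is pseudo-effective.}
\end{equation}

\begin{thm}[{\cite[Theorem 1.3]{leh-pull}}]\label{thm--descent}
Let $h\colon T\to S$ be a fibration and $P$ a pseudo-effective $\R$-divisor which is numerically trivial on a general fiber. Then there are a birational morphism $\mu\colon T'\to T$, a fibration $h'\colon T'\to S'$ birationally equivalent to $h$, and a pseudo-effective $\R$-divisor $D'$ on $S'$ such that $P_\sigma(\mu^*P)\equiv P_\sigma(h'^*D')$.
\end{thm}

\subsection{Vanishing and weak positivity}
We use Nadel vanishing in the following form \cite[Chapter 9]{laz}. Let $\Delta\geq0$ be an $\R$-divisor on a smooth variety $Y$, let $\mathfrak a\neq0$ be an ideal with $\mathfrak a\otimes\cO_Y(G)$ globally generated, and let $\lambda>0$. If $N$ is Cartier and $N-K_Y-\Delta-\lambda G$ is ample, then
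$$H^1(Y,\cO_Y(N)\otimes\cJ(\Delta;\mathfrak a^\lambda))=0.$$
Thus sections of $N$ lift to $Y$ from any connected component of the subscheme defined by $\cJ(\Delta;\mathfrak a^\lambda)$. Recall also that $\cJ(\cI_Z^{\,j})=\cI_Z^{\,j-r+1}$ if $Z$ is smooth of codimension $r$ and $j\geq r$ is an integer.

The next statement is a standard consequence of the weak positivity theorem of Viehweg and Campana.

\begin{thm}\label{thm--wp}
Let $g\colon Y\to T$ be a fibration, $M$ a nef $\R$-divisor on $Y$, and $\Delta\geq0$ an $\R$-divisor such that $(Y,\Delta)$ is lc over the generic point of $T$. If $K_Y+\Delta+M+g^*R$ is pseudo-effective for some $\R$-divisor $R$ on $T$, then $K_Y+\Delta+M-g^*K_T$ is pseudo-effective.
\end{thm}

\begin{proof}
By \cite[Theorem 3.4]{cp}, if $\Theta$ is a $\Q$-boundary with snc support and $K_Y+\Theta$ is pseudo-effective, then so is $K_Y+\Theta^{\rm hor}-g^*K_T$. Here $\Theta^{\rm hor}$ is the part of $\Theta$ dominating $T$.

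To reduce to this, pass to a log resolution and discard the negative and the vertical components of the crepant pullback of $\Delta$. The conclusion for the new pair implies the original one by pushforward. So we may assume that $\Delta$ is a boundary with snc support and that $R$ is a general, sufficiently ample, smooth divisor. There are arbitrarily small ample $\R$-divisors $H$ such that $\Delta+M+H$ is numerically equivalent to a $\Q$-boundary $\Theta$ with snc support. Apply the quoted result to $\Theta+g^*R$ and let $H$ tend to zero.
\end{proof}

\section{Reduction of pseudo-effective divisors}\label{sec3}

\begin{prop}\label{prop--jets}
Let $D$ be a pseudo-effective $\R$-divisor on a smooth variety $T$. Suppose that there are no birational morphism $\nu\colon T'\to T$ and fibration $h\colon T'\to S$ with $\dim S<\dim T$ such that $P_\sigma(\nu^*D)$ is numerically trivial on a general fiber of $h$. Then
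\begin{enumerate}[(a)]
\item $D\cdot C>0$ for every curve $C$ through a very general point of $T$, and
\item for every ample $\R$-divisor $H$, the divisor $K_T+H+mD$ is pseudo-effective for some $m>0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $n=\dim T>0$. Fix a very ample divisor $H_0$ and a countable algebraically closed field $k_0\subset\CC$ over which $T$, $H_0$ and the components of $D$ are defined. Let $T^\circ$ be the set of closed points lying on no proper closed subset defined over $k_0$. These points correspond to $k_0$-embeddings $k_0(T)\to\CC$, so $\Aut(\CC/k_0)$ acts transitively on $T^\circ$. If an irreducible closed set meets $T^\circ$, the intersection is dense in it.

For positive integers $k$ and $m$, put
$$V_{k,m}=H^0(T,\cO_T(kH_0+\lfloor mD\rfloor)).$$
For $x\in T^\circ$ and a positive integer $c$, let $Z_c(x)$ be the common zero locus of all $s\in V_{k,m}$ with $\ord_xs>ck$, where $k$ and $m$ vary. This closed set contains $x$, increases with $c$, and is compatible with the action of $\Aut(\CC/k_0)$. In the first three steps we show that $x$ is an isolated point of $Z_c(x)$.

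\begin{stepA}\label{stepA1}
We claim that if $x,y\in T^\circ$ and $y\in Z_c(x)$, then $Z_c(y)\subset Z_{2c}(x)$.

Let $t_1,\dots,t_n$ be a transcendence basis of $k_0(T)$ over $k_0$, with dual derivations $\partial_1,\dots,\partial_n$. The $t_i$ give local coordinates at each point of $T^\circ$. Regard sections as rational functions. Since $y\in Z_c(x)$, there are constants $a_I\in\CC$ such that
\begin{equation}\label{eq--jet}
s(y)=\sum_{|I|\leq ck}a_I\,(\partial^Is)(x)\qquad\text{for all }s\in V_{k,m}.
\end{equation}
The numbers $t_j(y)$ are algebraically independent over $k_0$. So there are $k_0$-derivations $\theta_1,\dots,\theta_n$ of $\CC$ with $\theta_i(t_j(y))=\delta_{ij}$. For $u\in k_0(T)$, the chain rule gives
$$\theta_i(u(y))=(\partial_iu)(y),\qquad \theta_i(u(x))=\sum_j\theta_i(t_j(x))\,(\partial_ju)(x).$$
Apply the $\theta_i$ repeatedly to \eqref{eq--jet}, with $s$ running through a basis of $V_{k,m}$ defined over $k_0$. We find that the $j$-jet at $y$ of any $s\in V_{k,m}$ is a linear function of its $(ck+j)$-jet at $x$. Thus $\ord_xs>2ck$ implies $\ord_ys>ck$, which proves the claim.
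\end{stepA}

\begin{stepA}\label{stepA2}
The number $d=\max_c\dim_xZ_c(x)$ does not depend on $x\in T^\circ$. Suppose that $d>0$, and fix $c$ attaining the maximum. We construct a fibration.

Let $F$ be a $d$-dimensional component of $Z_c(x)$ through $x$. By maximality, $F$ is also a component of $Z_{2c}(x)$. Take any $y\in F\cap T^\circ$ lying on no other component of $Z_{2c}(x)$. By Step \ref{stepA1}, every component of $Z_c(y)$ through $y$ is contained in $F$. One of them has dimension $d$, so $F$ is the only one. By transitivity, for every $z\in T^\circ$ there is a unique component $F_z$ of $Z_c(z)$ through $z$. We have also shown that $F_y=F_x$ for a dense set of points $y\in F_x$.

The Hilbert point $[F_x]$ is fixed by $\Aut(\CC/k_0(x))$, so it is defined over $k_0(x)\simeq k_0(T)$. Hence there is a rational map $\psi\colon T\dashrightarrow{\rm Hilb}(T)$ over $k_0$ with $\psi(z)=[F_z]$ for all $z\in T^\circ$. It contracts $F_x$. Conversely, if $z\in T^\circ$ and $\psi(z)=\psi(x)$, then $z\in F_z=F_x$. Taking a smooth model over $k_0$ of the Stein factorization of $\psi$, we obtain a birational morphism $\nu\colon T'\to T$ and a fibration $h\colon T'\to S$ with $\dim S=n-d$. For every $x\in T^\circ$, regarded as a point of $T'$, the fiber of $h$ through $x$ is mapped into $Z_c(x)$.
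\end{stepA}

\begin{stepA}\label{stepA3}
We show that $P=P_\sigma(\nu^*D)$ is numerically trivial on a general fiber of $h$. This contradicts the hypothesis, so it proves that $d=0$.

Fix an ample divisor $H'$ on $T'$. By Lemma \ref{lem--sigma} (1), for every $m$ there is an effective $\Delta_m\equiv mP+H'$ with coefficients less than one. The zero locus $\Sigma_m$ of $\cJ(\Delta_m)$ has codimension at least two. Let $F$ be the fiber of $h$ through a very general point $x$, and let $C\subset F$ be a very general complete intersection curve of very ample divisors. Then $P|_F$ is pseudo-effective and $C$ is disjoint from all $\Sigma_m$.

Put $N_m=\lfloor mP\rfloor+R$, where $R$ is a sufficiently ample divisor, independent of $m$, whose support misses $x$. Then
$$H^0(T',\cO_{T'}(N_m))\longrightarrow H^0(C,\cO_C(N_m))$$
is surjective for all $m$. This is trivial if $n=1$. Otherwise it follows from Nadel vanishing, because $C$ is a connected component of the subscheme defined by $\cJ(\Delta_m;\cI_C^{\,n-1})$. One $R$ serves for all $m$ since the fractional parts of $mP$ are bounded.

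Fix $k$ such that $|kH_0-\nu_*R|$ is basepoint free. Since $\nu_*\lfloor mP\rfloor\leq\lfloor mD\rfloor$, every member of $|N_m|$ agrees near $x$ with a member of $|kH_0+\lfloor mD\rfloor|$. So a section of $N_m$ of order greater than $ck$ at $x$ vanishes on $F$, and hence on $C$. Therefore
$$h^0(C,\cO_C(N_m))\leq\binom{n+ck}{n}\qquad\text{for all }m.$$
Riemann--Roch gives $P\cdot C\leq0$. As $P|_F$ is pseudo-effective, we get $P|_F\equiv0$. The same then holds on every fiber over the smooth locus of $h$.
\end{stepA}

\begin{stepA}
Now $x\in T^\circ$ is isolated in $Z_c(x)$ for every $c$. We deduce (a) and (b).

Let $C$ be a curve through $x$, and put $c=H_0\cdot C$. Some $s\in V_{k,m}$ with $\ord_xs>ck$ does not vanish on $C$. Since $C\not\subset\Supp D$, we have $ck<(kH_0+mD)\cdot C$. This proves (a).

For (b), let $c\geq n$ be any integer. Choose finitely many $s_i\in V_{k_i,m_i}$ with $\ord_xs_i>ck_i$ such that $x$ is an isolated common zero. Put $m=\max m_i$ and $G=2H_0+\lceil mD\rceil$. The $\Q$-divisor $G-H_0-\frac1{k_i}\lfloor m_iD\rfloor$ is big and defined over $k_0$, so it is $\Q$-linearly equivalent to an effective divisor missing $x$. Add this divisor to $\frac1{k_i}(s_i=0)$ and clear denominators. For some $k$, we obtain members of $|kG|$ which generate an ideal $\mathfrak b\subset\mathfrak m_x^{ck}$ having $x$ as an isolated zero. Since $\cJ(\mathfrak b^{1/k})\subset\mathfrak m_x^{c-n+1}$, Nadel vanishing shows that $N=K_T+G+H_0$ generates $r$-jets at $x$, where $r=c-n$.

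The bundle of $r$-jets of $N$ has a filtration with quotients ${\rm Sym}^j\Omega_T\otimes\cO_T(N)$ for $0\leq j\leq r$. Its determinant is therefore $\binom{n+r}{n}\bigl(N+\frac r{n+1}K_T\bigr)$. The bundle is generated by global sections at $x$, so its determinant has a non-zero section. After rescaling, we see that
$$K_T+\frac{n+1}{c+1}\bigl(3H_0+\lceil mD\rceil\bigr)$$
is pseudo-effective. The divisor $\lceil mD\rceil-mD$ is bounded independently of $c$, so (b) follows by taking $c$ large.\qedhere
\end{stepA}
\end{proof}

\begin{prop}\label{prop--reduction}
Let $L$ be a pseudo-effective $\R$-Cartier divisor on a normal variety $X$. Then there are a resolution $f\colon Y\to X$, a fibration $g\colon Y\to T$, and a pseudo-effective $\R$-divisor $D$ on $T$ such that
$$f^*L\sim_\R g^*D+E,\qquad 0\leq E\leq N_\sigma(f^*L),$$
and the following hold.
\begin{enumerate}[(a)]
\item If $u\colon C\to T$ is a non-constant morphism from a smooth projective curve whose image contains a very general point, then $\deg u^*D\geq0$ and $u^*D\not\sim_\R0$.
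\item For every ample $\R$-divisor $H$ on $T$, the divisor $K_T+H+mD$ is pseudo-effective for some $m>0$.
\end{enumerate}
\end{prop}

By Lemma \ref{lem--sigma} (2), we may replace $Y$ by any higher resolution and $E$ by its pullback.

\begin{proof}
We first work up to numerical equivalence.

\begin{stepB}\label{stepB1}
Consider all triples $(f,g,D)$ consisting of a resolution, a fibration and a pseudo-effective $\R$-divisor on its base such that
$$P_\sigma(f^*L)\equiv P_\sigma(g^*D).$$
There is one with $g={\rm id}$. By \eqref{eq--pull}, the relation survives passing to higher models of $Y$ and $T$. It also survives replacing $D$ by a divisor whose positive part is numerically equivalent to $P_\sigma(D)$.

Choose a triple with $\dim T$ minimal. Any such triple satisfies the hypothesis of Proposition \ref{prop--jets}. Otherwise, by Theorem \ref{thm--descent} and \eqref{eq--pull}, we would have $P_\sigma(D)\equiv P_\sigma(h^*D')$ after passing to higher models, where $h\colon T\to S$ is a fibration with $\dim S<\dim T$. Then $(f,h\circ g,D')$ would contradict minimality.
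\end{stepB}

\begin{stepB}
By flattening, after passing to higher models we may assume that $f$ and $g$ factor through a birational morphism $\pi\colon Y\to Y_1$, where $Y_1$ is normal and equidimensional over $T$. Replace $D$ by $P_\sigma(D)$. By Lemma \ref{lem--sigma} (2), the image of $N_\sigma(g^*D)$ in $T$ has codimension at least two, so $N_\sigma(g^*D)$ is $\pi$-exceptional. The divisor
$$E:=N_\sigma(f^*L)-N_\sigma(g^*D)\equiv f^*L-g^*D$$
is numerically trivial over $Y_1$, and $\pi_*E\geq0$. By the negativity lemma, $0\leq E\leq N_\sigma(f^*L)$.
\end{stepB}

\begin{stepB}
Rename $g$, $T$, $D$ as $g_0$, $T_0$, $D_0$. It remains to absorb the numerically trivial divisor $N=f^*L-g_0^*D_0-E$.

Write $N\sim_\R\sum r_iN_i$, where $N_i\in\Pic^0(Y)$ and the real numbers $r_i$ are linearly independent over $\Q$. After replacing the $N_i$ by multiples, we may assume that they generate a Zariski dense subgroup of an abelian subvariety of $\Pic^0(Y)$. Let $W$ be the dual of this subvariety. The Albanese map induces $a\colon Y\to W$, and $a^*$ identifies $\Pic^0(W)$ with the subvariety. So $N\sim_\R a^*N_W$, where $N_W=\sum r_iN_i$ is now regarded on $W$. If $v\colon C\to W$ is a non-constant morphism from a smooth projective curve, then $v^*\colon\Pic^0(W)\to\Pic^0(C)$ is non-zero. Hence some $v^*N_i$ is not torsion, and $v^*N_W\not\sim_\R0$.

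After blowing up $Y$, let $g\colon Y\to T$ be a smooth model of the Stein factorization of $(g_0,a)$. The induced morphism $(p,q)\colon T\to T_0\times W$ is generically finite onto its image. Put $D=p^*D_0+q^*N_W$. Then $f^*L\sim_\R g^*D+E$.

Let $u$ be as in (a). If $p\circ u$ is non-constant, then $\deg u^*D>0$ by Proposition \ref{prop--jets} (a). Otherwise $q\circ u$ is non-constant, and $u^*D\sim_\R(q\circ u)^*N_W$ has degree zero but is not $\R$-linearly trivial. This proves (a).

The global one-forms of $W$ generate $\Omega_{T/T_0}$ at a general point. Wedging with $\dim T-\dim T_0$ suitable ones gives a non-zero map $p^*\omega_{T_0}\to\omega_T$, so $K_T-p^*K_{T_0}$ is pseudo-effective. Given $H$, choose an ample $\R$-divisor $H_0$ on $T_0$ with $H-p^*H_0$ ample. Since $D\equiv p^*D_0$, (b) follows from Proposition \ref{prop--jets} (b) applied to $H_0$.\qedhere
\end{stepB}
\end{proof}

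\section{Proof of main results}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm--main}]
We may work over $\CC$. Indeed, the data are defined over a countable algebraically closed field $k_0$, which embeds in $\CC$, and the hypotheses are insensitive to extensions of algebraically closed fields. A relation $L+\sum r_i\,{\rm div}(\varphi_i)\geq0$ over $\CC$ gives one over $k_0$ by spreading out the $\varphi_i$ and specializing.

Apply Proposition \ref{prop--reduction} to $L$, and write $f^*L\sim_\R g^*D+E$. We may assume that $\bM_Y$ is nef and that $\Supp B_Y\cup\Supp E$ is snc. If $T$ is a point, then $L\sim_\R f_*E\geq0$. So assume $\dim T>0$. We will show that $D$ is big.

\begin{stepC}\label{stepC1}
Let $U\subset X$ be the open set on which $g\circ f^{-1}$ is a morphism. We claim that $f(y)\in U$ whenever $y\notin\Supp E$ and $t=g(y)$ is a very general point of $T$.

Put $\Phi=f^{-1}(f(y))$ and $\Phi_0=(\Phi\cap g^{-1}(t))\setminus\Supp E$. Let $C\subset\Phi$ be an irreducible curve meeting $\Phi_0$. Then
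$$0=f^*L\cdot C=g^*D\cdot C+E\cdot C.$$
The first term on the right is non-negative by Proposition \ref{prop--reduction} (a), and the second is non-negative because $C\not\subset\Supp E$. Hence $C$ is disjoint from $\Supp E$. It follows that $g^*D$ is $\R$-linearly trivial on the normalization of $C$. By Proposition \ref{prop--reduction} (a) again, $g(C)=\{t\}$. Thus $C\subset\Phi_0$.

Since $\Phi$ is connected and projective, each of its points is joined to $y\in\Phi_0$ by a chain of curves. So $\Phi=\Phi_0$, and $g$ contracts $\Phi$. As $X$ is normal, the claim follows from the rigidity lemma.
\end{stepC}

\begin{stepC}
We choose a boundary on $Y$. Put $J=K_X+B+A+\bM_X$, and fix $\eta\in(0,1)$ such that $A'=A+\eta Q$ is ample. Set
$$\Delta=(B_Y-\eta E)^+,\qquad \Lambda=K_Y+\Delta+\bM_Y+f^*A'.$$
Then $\Lambda=f^*(J+\eta Q)+\Delta-B_Y$ and $-\eta E\leq\Delta-B_Y\leq B_Y^-$. Since $L=J+Q$, these inequalities read
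$$(1-\eta)f^*J+\eta(f^*L-E)\ \leq\ \Lambda\ \leq\ f^*L+B_Y^--(1-\eta)f^*Q.$$
The divisors $J$, $Q$ and $f^*L-E\sim_\R g^*D$ are pseudo-effective. Therefore
\begin{equation}\label{eq--lambda}
\Lambda\quad\text{and}\quad f^*L+B_Y^--\Lambda\quad\text{are pseudo-effective.}
\end{equation}

The pair $(Y,\Delta)$ is lc, and $\lfloor\Delta\rfloor$ has no component in common with $E$. By the snc condition, no lc center of $(Y,\Delta)$ lies in $\Supp E$. Step \ref{stepC1} now shows that every lc center of $(Y,\Delta)$ dominating $T$ meets $f^{-1}(U)$.
\end{stepC}

\begin{stepC}
We apply weak positivity. Fix an ample Cartier divisor $H$ on $T$. Choose an ample Cartier divisor $A_0$ on $X$ such that $f_*\cO_Y(-g^*H)\otimes\cO_X(A_0)$ is globally generated. Over $U$, this sheaf is a line bundle whose pullback is $\cO_Y(f^*A_0-g^*H)$. So $|f^*A_0-g^*H|$ has no base point on $f^{-1}(U)$, and a general member $G$ contains no lc center of $(Y,\Delta)$ dominating $T$.

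For small $\epsilon>0$, the pair $(Y,\Delta+2\epsilon G)$ is therefore lc over the generic point of $T$, and $M=\bM_Y+f^*(A'-2\epsilon A_0)$ is nef. We have
$$K_Y+(\Delta+2\epsilon G)+M\sim_\R\Lambda-2\epsilon g^*H.$$
As $\Lambda$ is pseudo-effective, Theorem \ref{thm--wp} shows that $\Lambda-g^*(K_T+2\epsilon H)$ is pseudo-effective. By \eqref{eq--lambda}, so is
\begin{equation}\label{eq--final}
f^*L+B_Y^--g^*(K_T+2\epsilon H).
\end{equation}
\end{stepC}

\begin{stepC}
By Proposition \ref{prop--reduction} (b), the divisor $K_T+\epsilon H+mD$ is pseudo-effective for some $m>0$. Adding its pullback and $mE$ to \eqref{eq--final}, we see that
$$(m+1)f^*L+B_Y^--\epsilon g^*H$$
is pseudo-effective. Here $B_Y^-$ is $f$-exceptional and $g^*H$ is nef. By Lemma \ref{lem--sigma} (3) and \eqref{eq--nef}, the divisor $(m+1)P_\sigma(f^*L)-\epsilon g^*H$ is pseudo-effective. Since $P_\sigma(f^*L)\leq f^*L-E\sim_\R g^*D$, it follows that $(m+1)D-\epsilon H$ is pseudo-effective.

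Hence $D$ is big, so $D\sim_\R D'$ for some $D'\geq0$. Then $L\sim_\R f_*(g^*D'+E)\geq0$.\qedhere
\end{stepC}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--has}]
For (1), take $Q=0$ in Theorem \ref{thm--main}. For (2), let $f\colon Y\to X$ be a resolution on which $\bM_Y$ is nef. The negativity lemma gives $f^*\bM_X\geq\bM_Y$, so $\bM_X$ is pseudo-effective. Now take $Q=(\alpha-1)\bM_X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ambro} F.~Ambro, Nef dimension of minimal models, Math. Ann. {\bf 330} (2004).

\bibitem{ai} F.~Ambro, A.~Ito, Successive minima of line bundles, Adv. Math. {\bf 365} (2020); arXiv:1901.09341.

\bibitem{eight} T.~Bauer, F.~Campana, T.~Eckl, S.~Kebekus, T.~Peternell, S.~Rams, T.~Szemberg, L.~Wotzlaw, A reduction map for nef line bundles, in: Complex Geometry (G\"ottingen, 2000), Springer, 2002, 27--36.

\bibitem{bchm} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. {\bf 23} (2010).

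\bibitem{bz} C.~Birkar, D.-Q.~Zhang, Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs, Publ. Math. IH\'ES {\bf 123} (2016).

\bibitem{cp} F.~Campana, M.~P\u{a}un, Foliations with positive slopes and birational stability of orbifold cotangent bundles, Publ. Math. IH\'ES {\bf 129} (2019); arXiv:1508.02456.

\bibitem{cao-paun} J.~Cao, M.~P\u{a}un, Jet estimates and canonical non-vanishing -- a survey, arXiv:2612.21064.

\bibitem{cl} P.~Cascini, V.~Lazi\'c, New outlook on the Minimal Model Program, I, Duke Math. J. {\bf 161} (2012).

\bibitem{ekl} L.~Ein, O.~K\"uchle, R.~Lazarsfeld, Local positivity of ample line bundles, J. Differential Geom. {\bf 42} (1995).

\bibitem{gl} Y.~Gongyo, B.~Lehmann, Reduction maps and minimal model theory, Compos. Math. {\bf 149} (2013); arXiv:1103.1605.

\bibitem{has} K.~Hashizume, Non-vanishing theorem for generalized log canonical pairs with a polarization, Selecta Math. {\bf 28} (2022); arXiv:2012.15038.

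\bibitem{hh} K.~Hashizume, Z.~Hu, On minimal model theory for log abundant lc pairs, J. Reine Angew. Math. {\bf 767} (2020).

\bibitem{hk} J.-M.~Hwang, J.~Keum, Seshadri-exceptional foliations, Math. Ann. {\bf 325} (2003).

\bibitem{laz} R.~Lazarsfeld, Positivity in Algebraic Geometry II, Springer, 2004.

\bibitem{lp} V.~Lazi\'c, T.~Peternell, On generalised abundance, I, Publ. Res. Inst. Math. Sci. {\bf 56} (2020); arXiv:1808.00438.

\bibitem{leh-red} B.~Lehmann, On Eckl's pseudo-effective reduction map, Trans. Amer. Math. Soc. {\bf 366} (2014); arXiv:1103.1073.

\bibitem{leh-pull} B.~Lehmann, Numerical triviality and pullbacks, J. Pure Appl. Algebra {\bf 219} (2015); arXiv:1109.4382.

\bibitem{nakayama} N.~Nakayama, Zariski-decomposition and Abundance, MSJ Memoirs {\bf 14}, Math. Soc. Japan, 2004.

\bibitem{paun} M.~P\u{a}un, Relative critical exponents, non-vanishing and metrics with minimal singularities, Invent. Math. {\bf 187} (2012).

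\bibitem{tx} N.~Tsakanikas, L.~Xie, Remarks on the existence of minimal models of log canonical generalized pairs, Math. Z. {\bf 307} (2024); arXiv:2301.09186.

\end{thebibliography}

\end{document}
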